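\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\proof}[1]{\par\smallskip\noindent{\bf Proof#1.}}
\newcommand{\qed}{\penalty 500\hfill$\square$\par\medskip}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}

\title{De Giorgi's conjecture for Hamiltonian elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

This note concerns the one-dimensional symmetry of solutions $U=(u,v):\R^N\to[-1,1]^2$ of the Hamiltonian system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
-\Delta u&=H_v(u,v)&\qquad\text{in $\R^N$,}\\
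-\Delta v&=H_u(u,v)&\qquad\text{in $\R^N$,}
\end{aligned}
\right.
\end{equation}
where $H$ is smooth on $[-1,1]^2$. Writing $\one=(1,1)$, we assume that the system is cooperative and bistable:
\begin{itemize}
\item[(H1)] $H_{uu}>0$ and $H_{vv}>0$ in $[-1,1]^2$;
\item[(H2)] $\pm\one$ are critical points of $H$ at which $\Lambda:=H_{uv}+\sqrt{H_{uu}H_{vv}}$ is negative, and $\Lambda$ is positive at every other critical point.
\end{itemize}
Here $\Lambda$ is the largest eigenvalue of the Jacobian matrix of $(H_v,H_u)$. We call $U$ planar if it depends only on $x\cdot e$ for some unit vector $e$.

De Giorgi conjectured that bounded monotone solutions of $-\Delta u=u-u^3$ are planar when $N\le8$. This was proved by N. Ghoussoub and C. Gui (\cite{gg}) for $N=2$, by L. Ambrosio and X. Cabr\'e (\cite{ac}) for $N=3$, and by O. Savin (\cite{savin}) for $N\le 8$ under the condition
\begin{equation}\label{lim}
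\lim_{x_N\to\pm\infty}u(x',x_N)=\pm1\qquad\text{for every $x'\in\R^{N-1}$.}
\end{equation}
For systems, M. Fazly and N. Ghoussoub (\cite{fg}) treated the gradient case in dimension $N\le3$; see also \cite{fazly}, \cite{wz}. These works rely on the symmetry of the linearized operator. For \eqref{sys}, that operator is not symmetric, and the Lagrangian
$$\LL(U)=\nabla u\cdot\nabla v-H(u,v)$$
is strongly indefinite. We know of no symmetry result for general $H$, even when $N=2$. We prove the analogue of all three scalar theorems.

\begin{thm}\label{main}
Assume (H1) and (H2). Let $U$ solve \eqref{sys} with $\partial_Nu>0$ and $\partial_Nv>0$. If $N\le3$, or if $N\le 8$ and \eqref{lim} holds, then $U$ is planar.
\end{thm}

\begin{rem}
The bound $N\le8$ is optimal. Let $H=\Phi(u)+\Phi(v)-uv$ with $\Phi'(s)=s+(s-s^3)/3$. Then (H1) and (H2) hold, and after rescaling, the solution constructed in \cite{dkw} for $N\ge9$ gives a counterexample with $u=v$. For the scalar equation, \eqref{lim} has recently been removed when $N=4$ (\cite{cfffs}, \cite{llw}) and, in the preprint \cite{openai}, up to $N=8$. We do not remove it for \eqref{sys} when $4\le N\le 8$.
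\end{rem}

The theorem also covers an activator-inhibitor model which is neither cooperative nor a gradient system, namely the FitzHugh-Nagumo system.

\begin{cor}\label{fhn}
Let $\gamma>1$ and $d>0$ satisfy $\gamma/d>1+\sqrt{2(\gamma-1)}$, and let $p_*=\sqrt{1-1/\gamma}$. Let $(p,q)$ be a bounded solution of
$$-\Delta p=p-p^3-q,\qquad -d^2\Delta q=p-\gamma q\qquad\text{in $\R^N$,}$$
with $|p|\le p_*$ and $\partial_Np>0$. If $N\le3$, or if $N\le8$ and $p\to\pm p_*$ as $x_N\to\pm\infty$, then $(p,q)$ is planar.
\end{cor}

\begin{rem}
We believe that Y. Liu, K. Wang and J. Wei have considered this model in low dimensions, and we claim the corollary as new only for $4\le N\le8$. Another special case of \eqref{sys} is the fourth order Allen-Cahn equation. For it, D. Bonheure and F. Hamel (\cite{bh}) proved symmetry under uniform limits and raised De Giorgi's question.
\end{rem}

Set $a=H_{uv}(U)$, $b=H_{vv}(U)$, $c=H_{uu}(U)$ and $L=-\Delta-a$. Differentiating \eqref{sys}, we get
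\begin{equation}\label{lin}
L\nabla u=b\nabla v,\qquad L\nabla v=c\nabla u.
\end{equation}
We call $U$ stable if there are positive $C^2$ functions $\varphi_1,\psi_1$ with $L\varphi_1\ge b\psi_1$ and $L\psi_1\ge c\varphi_1$. By \eqref{lin}, the solutions in Theorem \ref{main} are stable.

Our starting point is an idea of L. Dupaigne, A. Farina and B. Sirakov (\cite{dfs}), found independently by C. Cowan and N. Ghoussoub (\cite{cg}). Each linearized inequality is divided by its own unknown, and the quotient $\psi_1/\varphi_1$ is eliminated by taking a geometric mean. This gives \eqref{gm} below, which shows that $L$ is invertible. We then eliminate the quotient again, with $\varphi_1$ and $\psi_1$ evaluated at different points as in Schur's test. The resulting inequality \eqref{bil} replaces the second variation.

Throughout, $n=N-1$. The constants $C$ and $R_0$ may increase from line to line and are unchanged by translations of $U$. All derivatives of $U$ are bounded, by elliptic regularity.

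\begin{lem}\label{lgreen}
Assume (H1) and let $U$ be stable. Then
\begin{equation}\label{gm}
\int\Lambda(U)\zeta^2\le\int|\nabla\zeta|^2\qquad\text{for all $\zeta\in C^1_c(\R^N)$.}
\end{equation}
The operator $L$ has a symmetric Green function with $G_0(x-y)\le G(x,y)\le G_1(x-y)$. Here $G_0$ has a positive lower bound on each ball, and $e^{\kappa|z|}G_1(z)$ is integrable for some $\kappa>0$. Moreover,
\begin{equation}\label{rep}
\nabla u=G(b\nabla v),\qquad\nabla v=G(c\nabla u),
\end{equation}
and for all nonnegative $\varphi,\psi\in L^2(\R^N)$,
\begin{equation}\label{bil}
2\iint G(x,y)\,(c\varphi)(x)\,(b\psi)(y)\;dx\,dy\le\int(c\varphi^2+b\psi^2).
\end{equation}
\end{lem}

\proof{}
Testing the two inequalities with $\zeta^2/\varphi_1$ and $\zeta^2/\psi_1$ gives
$$\int\Big(a+b\frac{\psi_1}{\varphi_1}\Big)\zeta^2\le\int|\nabla\zeta|^2,\qquad\int\Big(a+c\frac{\varphi_1}{\psi_1}\Big)\zeta^2\le\int|\nabla\zeta|^2.$$
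Averaging them, we obtain \eqref{gm}. In particular, $L\ge c_0:=\min\sqrt{H_{uu}H_{vv}}>0$.

Let $k_t$ and $p_t$ be the heat kernels of $L$ and $-\Delta$. Then $e^{-t\|a\|_\infty}p_t\le k_t\le e^{t\|a\|_\infty}p_t$, and $k_t\le Ce^{-c_0t}$ for $t\ge1$ by the semigroup property. Interpolating between the two upper bounds with a small exponent $\vartheta>0$, we get
$$k_t(x,y)\le Ce^{-c_0t/2-\vartheta|x-y|^2/4t}\qquad\text{for $t\ge1$.}$$
The bounds on $G=\int_0^\infty k_t\,dt$ follow.

If $w$ is bounded and $Lw=0$, testing with $we^{-\sqrt{c_0}|x|}$ shows that $w=0$. So \eqref{rep} follows from \eqref{lin}. The maximum principle on large balls gives $G(b\psi_1)\le\varphi_1$ and $G(c\varphi_1)\le\psi_1$. To obtain \eqref{bil}, multiply
$$2\varphi(x)\psi(y)\le\varphi(x)^2\frac{\psi_1(y)}{\varphi_1(x)}+\psi(y)^2\frac{\varphi_1(x)}{\psi_1(y)}$$
by $G(x,y)c(x)b(y)$ and integrate.
\qed

We apply \eqref{bil} to convex functions of the gradient. Let $\mathcal F$ be the family of functions
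$$F(\xi)=(\lambda|\xi|-\omega\cdot\xi)_+,\qquad \tfrac12\le\lambda\le1,\quad|\omega|\le1.$$
They are convex and positively homogeneous, so \eqref{rep} yields
\begin{equation}\label{sub}
F(\nabla u)\le G(bF(\nabla v)),\qquad F(\nabla v)\le G(cF(\nabla u)).
\end{equation}
Let $\nu=\nabla u/|\nabla u|$ and $\tau=\nabla v/|\nabla v|$, taken to be a fixed unit vector where the gradient vanishes. For $\ell\ge1$, set
$$D^F_\ell(x)=|\nabla u(x)|\int_{B_\ell(x)}|\nabla v(y)|\big(F(\nu(x))+F(\tau(y))\big)|\nu(x)-\tau(y)|^2\,dy.$$
When $F$ is the Euclidean norm, we write
$$D_\ell(x)=4\int_{B_\ell(x)}\big(|\nabla u(x)||\nabla v(y)|-\nabla u(x)\cdot\nabla v(y)\big)\,dy.$$
We use the weights $\rho_R(x)=e^{-|x-x_0|/R}$, with an arbitrary centre $x_0$. They satisfy $\rho_R^2=\rho_{R/2}$ and
\begin{equation}\label{rho}
|\rho_R(y)-\rho_R(x)|\le R^{-1}|x-y|e^{|x-y|/R}\rho_R(x).
\end{equation}
The choice $F=|\cdot|$ below goes back, for one equation, to P. Sternberg and K. Zumbrun (\cite{sz}).

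\begin{lem}\label{lcacc}
Assume (H1) and let $U$ be stable. For $F\in\mathcal F$, $R\ge R_0$ and $\eta$ Lipschitz with compact support,
\begin{align}
\int D^F_\ell\rho_R&\le C_\ell R^{-2}\int F(\nabla u)\rho_R,\label{cacc}\\
\int D_\ell\,\eta^2&\le C_\ell\iint G_1(x-y)|\nabla u(x)|(\eta(x)-\eta(y))^2\le C'_\ell\int|\nabla\eta|^2.\label{cacc2}
\end{align}
\end{lem}

\proof{}
Let $Z_1=F(\nabla u)$ and $Z_2=F(\nabla v)$. Apply \eqref{bil} with $\varphi=Z_1|\eta|$ and $\psi=Z_2|\eta|$, and use $2|\eta(x)\eta(y)|\ge\eta(x)^2+\eta(y)^2-(\eta(x)-\eta(y))^2$. We obtain
\begin{multline*}
\int cZ_1\big(G(bZ_2)-Z_1\big)\eta^2+\int bZ_2\big(G(cZ_1)-Z_2\big)\eta^2\\
\le\iint G(x,y)(cZ_1)(x)(bZ_2)(y)(\eta(x)-\eta(y))^2.
\end{multline*}
Where $Z_1>0$, the linear part of $F$ cancels by \eqref{rep}, so that
$$G(bZ_2)-Z_1\ge\lambda\big(G(b|\nabla v|)-|\nabla u|\big)=\frac\lambda2\int G(x,y)b(y)|\nabla v(y)|\,|\nu(x)-\tau(y)|^2dy.$$
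The second term is treated in the same way. Since $Z_2$ is bounded, the bounds on $G$ give \eqref{cacc2}. The choice $\eta=\rho_{2R}$ and \eqref{rho} give \eqref{cacc}.
\qed

\begin{rem}\label{rigid}
Suppose that a solution satisfies $D_\ell\equiv0$ for all $\ell$. If one of its components is constant, so is the other, by \eqref{lin}. Otherwise, $\nabla u$ and $\nabla v$ are everywhere nonnegative multiples of one unit vector $e$. Then $U=P(x\cdot e)$, and $P'>0$ componentwise by the strong maximum principle. With a logarithmic cut-off in \eqref{cacc2}, we see that under (H1) alone, every stable solution in $\R^2$ is planar.
\end{rem}

From now on, (H1) and (H2) hold and $U$ is a nonconstant stable solution. By a limit of $U$ we mean a $C^\infty_{loc}$ limit of translates of $U$. We record two facts.
\begin{itemize}
\item[(a)] If $u=\pm1$ at some point for a solution of \eqref{sys}, then this solution is $\pm\one$. This is the strong maximum principle.
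\item[(b)] Limits of $U$ satisfy \eqref{gm}, so by (H2) the only constant ones are $\pm\one$. Hence, a nonconstant limit with $D_\ell\equiv0$ for all $\ell$ has the form $P(x\cdot e)$, with $P'>0$ and $P(\pm\infty)=\pm\one$. We call such a $P$ a front.
\end{itemize}
Let $m=\dist(U,\{\pm\one\})+|\nabla U|+|\Delta U|$ and $A(R)=\int|\nabla u|\rho_R$. The next lemma reduces all our integrals to the interface.

\begin{lem}\label{ltail}
There exist $\delta\in(0,1/4)$ and $r_0\ge1$ such that, with $\Gamma=\{|u|\le1-\delta\}$,
\begin{gather}
\int\big(F(\nabla u)+F(\nabla v)\big)\rho_R\le C\int_\Gamma F(\nabla u)\rho_R\qquad\text{for $F\in\mathcal F$, $R\ge R_0$,}\label{tail}\\
\int_{B_{r_0}(x)}|\nabla u|\ge\frac1C,\qquad\int_{B_{r_0}(x)}|\nabla v|\ge\frac1C\qquad\text{for $x\in\Gamma$,}\label{nondeg}\\
\int m\rho_R\le CA(R)\qquad\text{for $R\ge R_0$.}\label{mA}
\end{gather}
\end{lem}

\proof{}
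Let $w_1=G1$ and $w_2=G(bw_1)$. By \eqref{sub}, the symmetry of $G$ and \eqref{rho},
$$\int F(\nabla u)\rho_R\le\int cF(\nabla u)\,G(b\,G\rho_R)\le\int F(\nabla u)\Big(cw_2+\frac CR\Big)\rho_R.$$
Suppose that $u(x_k)\to\pm1$. By (a), $U(x_k+\cdot)\to\pm\one$. The bounded functions $w_1,w_2$ solve $Lw_1=1$ and $Lw_2=bw_1$, so their translates converge to the bounded solutions of the limiting equations, which are constant. Thus $(cw_2)(x_k)$ tends to the value of $H_{uu}H_{vv}/H_{uv}^2$ at $\pm\one$, which is less than $1$ by (H2).

For small $\delta$, the supremum of $cw_2$ outside $\Gamma$ is therefore less than $1$, and that part of the integral can be absorbed. This proves \eqref{tail}, the term $F(\nabla v)$ being controlled through \eqref{sub}.

If \eqref{nondeg} failed for all $r_0$ and $C$, some limit of $U$ would have a constant component and satisfy $|u(0)|\le1-\delta$. By \eqref{lin} it would be constant, contradicting (b).

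Finally, interior estimates for \eqref{lin} give $|\nabla U|+|\Delta U|\le C\int_{B_1(x)}|\nabla U|$ at each $x$. The matrices $D^2H(\pm\one)$ are invertible. So, for $\delta$ small, $\dist(U,\{\pm\one\})\le C|\nabla H(U)|=C|\Delta U|$ outside $\Gamma$. Together with \eqref{nondeg}, this shows that $m(x)\le C\int_{B_{r_0}(x)}|\nabla U|$ everywhere, and \eqref{mA} follows from \eqref{tail}.
\qed

\begin{lem}\label{lfront}
There exists a front $P=(Q,S)$, and it is unique up to translation.
\end{lem}

\proof{}
By \eqref{tail}, $\Gamma$ has positive measure. By \eqref{cacc} and \eqref{tail},
$$\int_\Gamma\Big(\int_{B_\ell(x)}D_\ell\Big)\rho_R\,dx\le C_\ell R^{-2}\int_\Gamma\rho_R.$$
Letting $R\to\infty$, we find points $x_\ell\in\Gamma$ with $\int_{B_\ell(x_\ell)}D_\ell\le1/\ell$. By (b), a limit of $U(x_\ell+\cdot)$ gives a front.

For uniqueness, we use the sliding method of \cite{bn}. Let $f=(H_v,H_u)$. By (H2), there are small squares $\mathcal N_\pm\subset[-1,1]^2$ with a corner at $\pm\one$, and positive vectors $\xi^\pm$, such that $Df\,\xi^\pm<0$ in $\mathcal N_\pm$. Let $P,\tilde P$ be fronts, both lying in $\mathcal N_\pm$ for $\pm t\ge T$. Set $P_s=P(\cdot+s)$ and $W=P_s-\tilde P$. We claim that if $W\ge0$ on $I_s=[-T,\max(-T,T-s)]$, then $W\ge0$ on $\R$.

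Suppose that this fails to the left of $I_s$. Take the least $\theta>0$ such that $W+\theta\xi^-\ge0$ there. At some interior point, a component satisfies $W_i=-\theta\xi^-_i$ and $W_i''\ge0$. At that point, by cooperativity,
$$-W_i''\ge f_i(\min(P_s,\tilde P))-f_i(\tilde P)=(M\min(W,0))_i\ge-\theta(M\xi^-)_i>0,$$
where $M$ is an average of $Df$ over a segment of $\mathcal N_-$. This is a contradiction. To the right of $I_s$, argue in the same way with $P_s$ and $\max(P_s,\tilde P)$, which lie in $\mathcal N_+$.

By the claim, $W\ge0$ for large $s$. Consider the least $s$ for which $W\ge0$. If $W\not\equiv0$, then $W>0$ by the strong maximum principle, and the claim allows us to decrease $s$. So $W\equiv0$.
\qed

The quantity $Q'S'+H(P)$ is constant. Hence $H(\one)=H(-\one)$, and we normalize this value to be $0$. Then $\LL(P)=2Q'S'$. Since $\pm\one$ are hyperbolic equilibria of the one-dimensional system, $P$ converges to them exponentially, together with its derivatives. Define
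$$\Psi=2S'\circ Q^{-1},\qquad\Theta(s)=\int_{-1}^s\Psi,\qquad\sigma=\Theta(1)=\int_\R\LL(P).$$
The function $\Psi$ is continuous on $[-1,1]$, positive inside and zero at $\pm1$. We can now show that stability makes the indefinite energy coercive at large scales.

\begin{lem}\label{lcoer}
As $R\to\infty$, uniformly with respect to the centre,
\begin{equation}\label{defect}
\int\big|\LL(U)-\Psi(u)|\nabla u|\big|\rho_R=o(1)A(R).
\end{equation}
Consequently, $A(R)\le C\int\LL(U)\rho_R$ for $R\ge R_0$.
\end{lem}

\proof{}
Let $g=\big|\LL(U)-\Psi(u)|\nabla u|\big|$ and $\eps>0$. We claim that for some $\ell$, every $x$ satisfies $g(x)\le\eps m(x)$ or $\int_{B_\ell(x)}D_\ell\ge1/\ell$.

If not, both fail at points $x_\ell$. By (b), a subsequence of $U(x_\ell+\cdot)$ converges to a front or to $\pm\one$. In the first case, $g(x_\ell)\to0$ by Lemma \ref{lfront}, while $m(x_\ell)$ has a positive limit. In the second case, $m(x_\ell)\to0$ and $g\le Cm^2+\Psi(u)m=o(m)$ at $x_\ell$. Both cases are absurd.

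Thus $g(x)\le\eps m(x)+C\ell\int_{B_\ell(x)}D_\ell$, and \eqref{defect} follows from \eqref{mA} and \eqref{cacc}. Since $\Psi(u)\ge1/C$ on $\Gamma$, the last assertion follows from \eqref{tail}.
\qed

We turn to the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Step 1. Case $N\le3$. }
We first slide $U$ as in \cite{ac}, in any dimension. The field $X=\partial_Nu\,\nabla v+\partial_Nv\,\nabla u$ satisfies
\begin{equation}\label{X}
\dv X=\partial_N\LL(U),\qquad|X|\le C(\partial_Nu+\partial_Nv).
\end{equation}
Let $U^\pm$ be the limits of $U(\cdot+te_N)$ as $t\to\pm\infty$. Translate \eqref{X} by $te_N$, test it with $\rho_R$ and integrate in $t$. With Lemma \ref{lcoer}, this gives
\begin{equation}\label{slide}
A(R)\le C\int\LL(U^\pm)\rho_R+\frac CR\int|U-U^\pm|\rho_R\qquad\text{for $R\ge R_0$.}
\end{equation}

The case $N\le2$ is covered by Remark \ref{rigid}, so let $N=3$. The inequality $\int D_\ell\eta^2\le C'_\ell\int|\nabla\eta|^2$ passes to $U^+$, which does not depend on $x_3$. Take $\eta=\eta_1(x')\eta_2(x_3/T)$, divide by $T$, let $T\to\infty$, and then use a logarithmic cut-off for $\eta_1$. We find that $D_\ell\equiv0$ for $U^+$. By (b), $U^+$ is $\pm\one$ or a front. So \eqref{slide} gives $A(R)\le CR^2$.

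Now use \eqref{cacc2} for $U$ with $\eta=((1+|x|)^{-\eps}-\theta)_+$, where $0<\eps,\theta<1$. We have $|\eta(x)-\eta(y)|\le\eps(1+|x-y|)^3(1+|x|)^{-1-\eps}$, and so
$$\int D_\ell\eta^2\le C_\ell\eps^2\int|\nabla u|(1+|x|)^{-2-2\eps}\le C_\ell\eps.$$
Letting $\theta\to0$ and then $\eps\to0$, we get $D_\ell\equiv0$. Hence $U$ is planar.

\medskip
\noindent{\bf Step 2. Density estimates. }
From here on, $4\le N\le8$ and \eqref{lim} holds. By (a), $U^\pm=\pm\one$. Since $|U\pm\one|\le2(1\pm u)+2m$, \eqref{slide} and \eqref{mA} give
\begin{equation}\label{area}
A(R)\le\frac CR\int(1\pm u)\rho_R\le CR^n\qquad\text{for $R\ge R_0$.}
\end{equation}
We deduce an estimate in the spirit of \cite{cc}:
\begin{equation}\label{dens}
\int(1\pm u)\rho_R\ge R^N/C\qquad\text{if $x_0\in\Gamma$ and $R\ge R_0$.}
\end{equation}

Let $V(R)=R^{-N}\int(1+u)\rho_R$. We have $1+u\le(1+u)^{N/n}+m$. The Sobolev inequality in $W^{1,1}$ for $(1+u)\rho_R$, together with \eqref{area} and \eqref{mA}, gives
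$$V(R/2)\le C_1\big(V(R)^{1/n}+R^{-1}\big)V(R).$$
Fix $R_1=\max(R_0,2C_1)$. Suppose that $V(R)\le\eps_0\le(2C_1)^{-n}$ for some $R\ge R_1$. Halving $R$ repeatedly, we get $V(R')\le\eps_0$ for some $R'\in[R_1/2,R_1)$. For small $\eps_0$ this is impossible, because $1+u(x_0)\ge\delta$ and $\nabla u$ is bounded. The other sign is treated identically.

\medskip
\noindent{\bf Step 3. A comparison principle for the energy. }
For a smooth function $w$ with values in $[-1,1]$, let
$$\EE(w)=\max_{|z|\le1}\big(-z\Delta w-H(w,z)\big).$$
This is a Lipschitz function of $(w,\Delta w)$. For a solution of \eqref{sys}, the maximum is attained at $z=v$, since $H_{vv}>0$. Therefore
\begin{equation}\label{EL}
\EE(u)=\LL(U)-\dv(v\nabla u),\qquad|\EE(w)|\le C(|\Delta w|+1-|w|),
\end{equation}
the second property coming from $\EE(\pm1)=0$.

Let $|w|<1$, with $w=u$ outside a compact set. We adapt the calibration argument of \cite{aac}. By \eqref{lim}, $w(x)=u(x+t(x)e_N)$ for a smooth, compactly supported function $t$. Choose $z(x)=v(x+t(x)e_N)$. By \eqref{X},
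$$\LL(w,z)-\LL(U)=\dv\int_0^{t(x)}X(x+se_N)\,ds+(\partial_Nu\,\partial_Nv)(x+te_N)\,|\nabla t|^2.$$
Since $\EE(w)\ge\LL(w,z)-\dv(z\nabla w)$, we conclude that $\int(\EE(w)-\EE(u))\ge0$.

Now let $w_0$ be any smooth function with $|w_0|<1$, and set $m_0=1-|w_0|+|\nabla w_0|+|\Delta w_0|$. Take $w=w_0$ in $B_r$ and $w=u$ outside $B_{r+1}$, and interpolate with a cut-off function in between. By \eqref{EL},
$$\int_{B_r}\big(\EE(u)-\EE(w_0)\big)\le C\int_{B_{r+1}\setminus B_r}(m+m_0+|u-w_0|).$$
Average over $r\in(sR,(s+1)R)$. With $\chi_s(y)=\min(1,(s+1-|y|)_+)$, this gives
\begin{equation}\label{comp}
\int\big(\EE(u)-\EE(w_0)\big)\chi_s(x/R)\le\frac CR\int_{B_{(s+1)R+1}\setminus B_{sR}}(m+m_0+|u-w_0|).
\end{equation}
The same holds around any centre.

\medskip
\noindent{\bf Step 4. Blow-down limits. }
Let $x_k\in\Gamma$, $R_k\to\infty$ and $u_k(y)=u(x_k+R_ky)$. We show that along a subsequence, for some unit vector $e$:
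\begin{itemize}
\item[(i)] $u_k\to\operatorname{sign}(y\cdot e)$ in $L^1_{loc}$;
\item[(ii)] every limit of points $y_k\in(\Gamma-x_k)/R_k$ is orthogonal to $e$;
\item[(iii)] $\int_{\Gamma\cap B_{sR_k}(x_k)}(|\nabla u|-\partial_eu)=o(R_k^n)$ for every $s>0$.
\end{itemize}
We follow the scheme of L. Modica (\cite{modica}). By \eqref{area} and \eqref{mA}, $u_k$ is bounded in $BV_{loc}$ and $1-|u_k|\to0$ in $L^1_{loc}$. Along a subsequence, $u_k\to2\chi_E-1$ for a set $E$ of locally finite perimeter, and
$$|\nabla\Theta(u_k)|\,dy\rightharpoonup\mu\ge\sigma|D\chi_E|.$$
By \eqref{EL}, \eqref{defect} and \eqref{area}, $R_k^{-n}\int\EE(u)\chi_s((x-x_k)/R_k)\to\int\chi_s\,d\mu$.

Let $E'$ be a set of locally finite perimeter with $E'\triangle E\Subset B_s$. There are smooth open sets $E_j\to E'$ in $L^1_{loc}$ with $|D\chi_{E_j}|\rightharpoonup|D\chi_{E'}|$; see \cite[Theorem 13.8]{maggi}. On $\overline B_{s+2}$, choose a smooth function $g_j$ which equals the signed distance to $\partial E_j$ near $\partial E_j$. Elsewhere, let it be positive in $E_j$ and negative outside. Apply \eqref{comp} to
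$$w_0(x)=Q\big(R_kg_j((x-x_k)/R_k)\big).$$
Near the zero set of $g_j$, we have $\Delta w_0=Q''+O(Q'/R_k)$. Away from it, $m_0$ is exponentially small. Since $\int_\R\EE(Q)=\sigma$, the coarea formula gives, as $k\to\infty$,
$$\int\chi_s\,d\mu\le\sigma\int\chi_s\,d|D\chi_{E_j}|+C\,|(E\triangle E_j)\cap(B_{s+1}\setminus B_s)|.$$
Letting $j\to\infty$, we get $\int\chi_s\,d\mu\le\sigma\int\chi_s\,d|D\chi_{E'}|$. The choice $E'=E$ shows that $\mu=\sigma|D\chi_E|$, and then $E$ minimizes perimeter. Also $D_N\chi_E\ge0$, and by \eqref{dens}, neither $E$ nor its complement is null.

It is classical that such a set is a half-space when $N\le8$. We recall why, using the following facts from \cite{giusti}. A minimizing set has a minimizing cone as a blow-down, and it is a half-space if this cone is one. Minimizing boundaries are smooth if $N\le7$ and have only isolated singularities if $N=8$. So only $N=8$ needs an argument.

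In that case, the link of the cone is a compact minimal hypersurface of the sphere, connected by Frankel's theorem. On the link, the last component $\mathbf n_N\ge0$ of the inner normal solves $\Delta\mathbf n_N=-|\mathrm{II}|^2\mathbf n_N$. Hence $\mathbf n_N$ is constant, and $\mathrm{II}=0$ or $\mathbf n_N=0$. If $\mathbf n_N=0$, the cone is invariant along $e_N$, so its vertex is regular. In both cases the cone is a half-space.

Applying \eqref{dens} with centre $x_k+R_ky_k$ and radii $rR_k$, for all $r>0$, we see that the limit points in (ii) lie on $\partial E$. In particular $0\in\partial E$, which proves (i) and (ii). Finally, $|\nabla\Theta(u_k)|$ and $\partial_e\Theta(u_k)$ both converge weakly to $\sigma|D\chi_E|$. Their difference is nonnegative and $\Psi(u)\ge1/C$ on $\Gamma$, which proves (iii).

\medskip
\noindent{\bf Step 5. An isoperimetric inequality on the interface. }
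Let $\Sigma$ be a maximal subset of $\Gamma$ whose points are at mutual distance at least $1$. The balls $B_1(z)$, $z\in\Sigma$, cover $\Gamma$. Let $h=\theta(u)$, where $\theta$ is smooth and nondecreasing, equal to $0$ on $[-1,-1/2]$ and to $1$ on $[1/2,1]$. Then $\nabla h=0$ outside $\Gamma$.

By (i), lower semicontinuity and an argument by contradiction, we may enlarge $r_0$ so that
\begin{equation}\label{hlow}
\int_{B_r(z)}|\nabla h|\ge r^n/C\qquad\text{for $z\in\Gamma$, $r\ge r_0$.}
\end{equation}
Together with \eqref{nondeg} and \eqref{area}, this gives
\begin{equation}\label{count}
r^n/C\le\#(\Sigma\cap B_r(z))\le Cr^n\qquad\text{for $z\in\Sigma$, $r\ge r_0+1$.}
\end{equation}
For $K\subset\Sigma$, let $\partial_\ell K=\{z\in K:\dist(z,\Sigma\setminus K)\le\ell\}$. We prove that for some $\ell$,
\begin{equation}\label{iso}
(\#K)^{1-1/n}\le C\,\#\partial_\ell K\qquad\text{for all finite $K\subset\Sigma$.}
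\end{equation}

Fix a small $\kappa_0>0$ and let $\ell_0=r_0+2$. We claim that there is $\ell\ge\ell_0$ such that, for $z\in\Sigma$ and $r\ge\ell$, the conditions
\begin{equation}\label{two}
\#(K\cap B_r(z))\ge\kappa_0r^n,\qquad\#(K\cap B_{4r}(z))\le\kappa_0(4r)^n
\end{equation}
imply $\#(\partial_{\ell_0}K\cap B_{4r}(z))\ge r^{n-1}/\ell$.

If not, there is a sequence of triples $(K,z,r)$ satisfying \eqref{two}, with $r\to\infty$ and $\#(\partial_{\ell_0}K\cap B_{4r}(z))=o(r^{n-1})$. Apply Step 4 to this sequence. Use coordinates $(y,t)\in\R^n\times\R$ centred at $z$, with $t$ along $e$, and let $\mathcal C=\{|y|<2r,\ |t|<2r\}$. By (ii), $\Gamma$ eventually avoids the top and the bottom of $\mathcal C$. Define
$$\zeta=\min\big(1,(r_0+1-\dist(\cdot,K))_+\big),\qquad\deg(y)=\int_{-2r}^{2r}\zeta\,\partial_th\;dt.$$
The set $\mathcal T=\{x\in\Gamma:r_0\le\dist(x,K)\le r_0+1\}$ lies within distance $r_0+1$ of $\partial_{\ell_0}K$. So $\mathcal T\cap\mathcal C$ is covered by $o(r^{n-1})$ balls of fixed radius. Near each point of $\Gamma\setminus\mathcal T$, the function $\zeta$ is identically $0$ or $1$. This has two consequences.

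First, $\deg(y)$ is an integer when the segment above $y$ avoids $\mathcal T$. Indeed, each interval on which $|u|<1/2$ contributes $0$ or $\pm1$. Second,
$$\nabla\deg=\int(\nabla_y\zeta\,\partial_th-\partial_t\zeta\,\nabla_yh)\,dt,\qquad\text{so that}\qquad\int_{|y|<2r}|\nabla\deg|=o(r^{n-1}).$$
By Poincar\'e's inequality, the distance from $\mathbb Z$ to the mean of $\deg$ over $\{|y|<2r\}$ tends to $0$.

On the other hand, $\int\deg=\int_{\mathcal C}\zeta|\nabla h|+o(r^n)$ by (iii). By \eqref{hlow} and \eqref{two}, the mean of $\deg$ lies between $\kappa_0/C-o(1)$ and $C\kappa_0+o(1)$, with $C$ independent of $\kappa_0$. This is a contradiction if $C\kappa_0<1/2$, and the claim is proved.

Now let $z\in K\setminus\partial_\ell K$. Then $\Sigma\cap B_\ell(z)\subset K$. By \eqref{count}, the first condition in \eqref{two} holds for $r=\ell$, provided $\kappa_0$ is small. Let $r(z)$ be the largest number of the form $4^j\ell$ for which it holds. Then \eqref{two} is satisfied and $r(z)\le(\#K/\kappa_0)^{1/n}$. By Vitali's lemma, there are disjoint balls $B_{4r_i}(z_i)$, with $r_i=r(z_i)$, whose triples cover $K\setminus\partial_\ell K$. By \eqref{count} and the claim,
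$$\#(K\setminus\partial_\ell K)\le C\sum r_i^n\le C(\#K)^{1/n}\sum r_i^{n-1}\le C(\#K)^{1/n}\,\#\partial_\ell K.$$
This proves \eqref{iso}. Applying it to superlevel sets and using Minkowski's inequality, we obtain
\begin{equation}\label{sob}
\Big(\sum_{z\in\Sigma}\varphi(z)^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C\sum_{|z-z'|\le\ell}|\varphi(z)-\varphi(z')|
\end{equation}
for every $\varphi:\Sigma\to[0,\infty)$ which tends to $0$ at infinity.

\medskip
\noindent{\bf Step 6. Case $4\le N\le8$. }
We conclude with a De Giorgi iteration on the tilt of the level sets. This is inspired by the work of C. Bellettini (\cite{bellettini}) on stable minimal hypersurfaces.

Fix $x_0\in\Gamma$. Step 4 with $x_k=x_0$ provides a unit vector $e$ and a sequence of radii tending to infinity. For $0\le k\le1/2$, let
$$F_k(\xi)=((1-k)|\xi|-e\cdot\xi)_+,\qquad I(k,R)=\int F_k(\nabla u)\rho_R,\qquad Y(k,R)=R^{-n}I(k,R).$$
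By \eqref{tail}, (iii) and \eqref{area}, $Y(0,R)\to0$ along that sequence. We claim that for $\eps>0$ with $k+2\eps\le1/2$, and for $R\ge2R_0$,
\begin{equation}\label{iter}
Y(k+2\eps,R/2)\le C\eps^{-4}\big(Y(k,R)^{\frac1{n-1}}+R^{-2}\big)Y(k,R).
\end{equation}

For unit vectors $\omega$, set $\beta(\omega)=\min(1,F_{k+\eps}(\omega)/\eps)$. If $\beta(\omega)>0$, then $F_k(\omega)\ge\eps$. Therefore
$$\beta\le F_k/\eps,\qquad|\beta(\omega)-\beta(\omega')|^2\le\eps^{-3}\big(F_k(\omega)+F_k(\omega')\big)|\omega-\omega'|^2.$$
For $z\in\Sigma$, let $\alpha_z\in[0,1]$ be the mean of $\beta(\tau)$ over $B_{r_0}(z)$ with respect to the measure $|\nabla v|\,dy$. Write $D=D^{F_k}_{\ell+2r_0}$ and $I=I(k,R)$. By Jensen's inequality and \eqref{nondeg},
\begin{equation}\label{loc}
|\nabla u(x)|\,|\beta(\nu(x))-\alpha_z|^2\le C\eps^{-3}D(x)\qquad\text{for $x\in B_{\ell+r_0}(z)$.}
\end{equation}
If $|z-z'|\le\ell$, we may integrate \eqref{loc} over $B_{r_0}(z)$, both for $z$ and for $z'$. By \eqref{nondeg}, this gives $|\alpha_z-\alpha_{z'}|^2\le C\eps^{-3}\int_{B_{r_0}(z)}D$. Using \eqref{cacc} and \eqref{tail}, we get
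\begin{align*}
\sum_{|z-z'|\le\ell}|\alpha_z-\alpha_{z'}|^2\rho_R(z)&\le C\eps^{-3}R^{-2}I,\\
\sum_z\alpha_z^2\rho_R(z)&\le\frac C\eps\int F_k(\nabla v)\rho_R\le\frac C\eps I.
\end{align*}
Apply \eqref{sob} to $\varphi(z)=\alpha_z^2\rho_R(z)$. By \eqref{rho} and the Cauchy-Schwarz inequality, the right-hand side is at most $C\eps^{-2}R^{-1}I$. Since $n/(n-1)\le2$,
$$\sum_{\alpha_z\ge1/2}\rho_R(z)^2\le C\eps^{-4}(I/R)^{\frac n{n-1}}.$$
Next, suppose that $\alpha_z<1/2$, $x\in B_1(z)$ and $F_{k+2\eps}(\nabla u(x))>0$. Then $\beta(\nu(x))=1$, and \eqref{loc} gives $F_{k+2\eps}(\nabla u(x))\le C\eps^{-3}D(x)$. The balls $B_1(z)$ cover $\Gamma$, so \eqref{tail} and \eqref{cacc} yield
$$I(k+2\eps,R/2)\le C\int_\Gamma F_{k+2\eps}(\nabla u)\rho_R^2\le C\eps^{-4}(I/R)^{\frac n{n-1}}+C\eps^{-3}R^{-2}I.$$
This is \eqref{iter}.

Fix $k_*\in(0,1/2)$ and a large $R$ from our sequence. Let $J=\lfloor\log_{16}R\rfloor$, $M=16^n$ and $Y_j=Y((1-2^{-j})k_*,2^{-j}R)$. For $j\le J$, we have $2^{-j}R\ge R^{3/4}$ and $64^jR^{-2}\le R^{-1/2}$. Hence, with $C_*$ depending on $k_*$ but not on $R$,
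$$Y_{j+1}\le C_*\big(16^jY_j^{\frac1{n-1}}+R^{-1/2}\big)Y_j\qquad\text{for $j<J$.}$$
When $R$ is so large that $C_*(Y_0^{1/(n-1)}+R^{-1/2})\le1/M$, induction gives $Y_j\le M^{-j}Y_0$ for all $j\le J$. Since $R^n\le M^{J+1}$, it follows that
$$\int F_{k_*}(\nabla u)\,\rho_{R^{3/4}}\le R^nY_J\le M\,Y(0,R).$$
Letting $R\to\infty$ along the sequence, we obtain $F_{k_*}(\nabla u)\equiv0$. As $k_*$ is arbitrary, $\nabla u=|\nabla u|e$. By \eqref{rep}, $\nabla v$ is also parallel to $e$, and $U$ is planar.
\qed

\proof{ of Corollary \ref{fhn}}
We make the system cooperative by a linear change of unknowns, as in \cite{fm}. Let $f(p)=p-p^3$, $u=p-dq$ and $v=p+dq$. Then $(u,v)$ solves \eqref{sys} with $H=p^2-p^4/2-2pq+\gamma q^2$, and
$$2H_{uu}=f'(p)+\frac\gamma{d^2}+\frac2d,\qquad2H_{vv}=f'(p)+\frac\gamma{d^2}-\frac2d,\qquad2H_{uv}=f'(p)-\frac\gamma{d^2}.$$
Let $u_*=p_*(1-d/\gamma)>0$ and $v_*=p_*(1+d/\gamma)$. In the rectangle $|u|\le u_*$, $|v|\le v_*$, we have $|p|\le p_*$. Therefore
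$$2\gamma H_{vv}\ge(\gamma/d-1)^2-2(\gamma-1)>0,$$
and (H1) holds there.

The critical points of $H$ correspond to $p=0$ and $p=\pm p_*$, and $H_{uu}H_{vv}-H_{uv}^2=(\gamma f'(p)-1)/d^2$. This is positive at $p=0$. At $p=\pm p_*$ it is negative, and so is $H_{uv}$. Thus (H2) holds, with the wells at $\pm(u_*,v_*)$.

The maximum principle gives $|q|\le p_*/\gamma$ and $\partial_Nq>0$. Hence $|v|\le v_*$ and $\partial_Nv>0$. With $k=\gamma/d^2-1/d>0$, we also have
$$-\Delta u+ku=f(p)+(k-1/d)p.$$
The right-hand side has positive derivative in $p$ on $[-p_*,p_*]$, so $|u|\le u_*$ and $\partial_Nu>0$. If $p\to\pm p_*$ as $x_N\to\pm\infty$, the same equation shows that $u\to\pm u_*$. It remains to apply Theorem \ref{main} to $(u/u_*,v/v_*)$, with the Hamiltonian $H/(u_*v_*)$.
\qed

\begin{thebibliography}{LLW26}\small
\bibitem[AAC01]{aac} G. Alberti, L. Ambrosio and X. Cabr\'e, {\it On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property}, Acta Appl. Math. 65 (2001), 9--33.
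\bibitem[AC00]{ac} L. Ambrosio and X. Cabr\'e, {\it Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000).
\bibitem[Bel25]{bellettini} C. Bellettini, {\it Extensions of Schoen-Simon-Yau and Schoen-Simon theorems via iteration \`a la De Giorgi}, Invent. Math. (2025).
\bibitem[BN91]{bn} H. Berestycki and L. Nirenberg, {\it On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).
\bibitem[BH17]{bh} D. Bonheure and F. Hamel, {\it One-dimensional symmetry and Liouville type results for the fourth order Allen-Cahn equation in $\R^N$}, Chinese Ann. Math. Ser. B 38 (2017), 149--172.
\bibitem[CC95]{cc} L. Caffarelli and A. C\'ordoba, {\it Uniform convergence of a singular perturbation problem}, Comm. Pure Appl. Math. 48 (1995).
\bibitem[CFF26]{cfffs} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon and J. Serra, {\it Stable solutions of the Allen-Cahn equation in dimension three are one-dimensional}, arXiv:2609.30194.
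\bibitem[CG14]{cg} C. Cowan and N. Ghoussoub, {\it Regularity of semi-stable solutions to fourth order nonlinear eigenvalue problems on general domains}, Calc. Var. Partial Differential Equations 49 (2014).
\bibitem[dFM86]{fm} D. G. de Figueiredo and E. Mitidieri, {\it A maximum principle for an elliptic system and applications to semilinear problems}, SIAM J. Math. Anal. 17 (1986).
\bibitem[dPKW11]{dkw} M. del Pino, M. Kowalczyk and J. Wei, {\it On De Giorgi's conjecture in dimension $N\ge9$}, Ann. of Math. 174 (2011).
\bibitem[DFS12]{dfs} L. Dupaigne, A. Farina and B. Sirakov, {\it Regularity of the extremal solutions for the Liouville system}, arXiv preprint (2012).
\bibitem[Faz15]{fazly} M. Fazly, {\it Entire solutions of quasilinear symmetric systems}, arXiv:1506.02731.
\bibitem[FG13]{fg} M. Fazly and N. Ghoussoub, {\it De Giorgi type results for elliptic systems}, Calc. Var. Partial Differential Equations 47 (2013).
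\bibitem[GG98]{gg} N. Ghoussoub and C. Gui, {\it On a conjecture of De Giorgi and some related problems}, Math. Ann. 311 (1998).
\bibitem[Giu84]{giusti} E. Giusti, {\it Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.
\bibitem[LLW26]{llw} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, {\it Stable De Giorgi conjecture of the Allen-Cahn equation in $\R^3$}, arXiv:2609.21680.
\bibitem[Mag12]{maggi} F. Maggi, {\it Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\bibitem[Mod87]{modica} L. Modica, {\it The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987).
\bibitem[Ope26]{openai} OpenAI, {\it A positive resolution of De Giorgi's conjecture in dimension eight}, preprint (2026), github.com/openai/math.
\bibitem[Sav09]{savin} O. Savin, {\it Regularity of flat level sets in phase transitions}, Ann. of Math. 169 (2009).
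\bibitem[SZ98]{sz} P. Sternberg and K. Zumbrun, {\it A Poincar\'e inequality with applications to volume-constrained area-minimizing surfaces}, J. Reine Angew. Math. 503 (1998).
\bibitem[WZ25]{wz} L. Wu and C. Zhang, {\it Phase transitions in two-component Bose-Einstein condensates with Rabi frequency (I): The De Giorgi conjecture for the local problem in $\R^3$}, arXiv:2509.19124.
\end{thebibliography}

\end{document}
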